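\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\tb}{\overline{\theta}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sig}{\boldsymbol{\sigma}}
\begin{document}

\title{Chirality-preserving order parameters\\
and optimal suppression of strong CP violation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A chirality-preserving order parameter for left-handed quarks can generate the
KM phase while protecting $\tb$ to all orders in the interactions that break
CP. Neither supersymmetry nor small new couplings are needed. We describe two
cases, in both of which the vacuum fixes the phase mismatch between the up and
down sectors at $\pi/2$. In the first, CP is broken by a fermion condensate and
every threshold correction to $\tb$ carries a flavor factor of order
$10^{-14}$. In the second, which is renormalizable, the factor is
$Jy_c^2y_s^2y_b^4\sim10^{-24}$. No flavor symmetry can enforce a stronger
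suppression by light quark masses and mixings.
\end{abstract}
\baselineskip 19pt

The Kobayashi-Maskawa (KM) picture now accounts for the measured CP violation
among quarks, with a unitarity triangle that is close to a right triangle
\cite{AFHM}. Meanwhile the neutron electric dipole moment continues to require
$|\tb|<10^{-10}$ or so \cite{edm}. Spontaneous CP violation can reconcile these
facts at tree level \cite{NB}, but the sector that breaks CP typically
regenerates $\tb$ at one loop \cite{BBP}. The usual remedies are to invoke
supersymmetry \cite{HS,AHSS}, or to couple this sector very weakly to the
quarks \cite{V,soft,pi}. With the latter remedy there remains a three-loop
contribution from the heavy quarks that transmit the phase \cite{VV,ANV}.

Holdom \cite{H} proposed instead that the quarks take part in the strong
dynamics that breaks CP. His order parameters are chirality-preserving terms in
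the right-handed quark propagators. The up and down sectors each have a
removable phase, and the mismatch $\phi_U-\phi_D$ enters the KM matrix but not
$\arg\det M$. He assumed that all CP violation follows from perturbative
insertions of the order parameters, and that new interactions connecting the
two sectors are negligible. The value $\phi_U-\phi_D=\pi/2$ was an input, and
weak corrections to $\tb$ were taken to be as small as in the standard model
\cite{EG}.

Here we obtain such a mechanism without those two assumptions, by moving the
order parameter to the left-handed quarks. We assume a flavor symmetry that is
explicitly broken only by the Yukawa couplings of the five lighter quarks, and
we expand in nothing but those couplings. This determines the form of $\tb$
however strong the CP breaking dynamics may be, and in one of our two cases the
result has the size of the Jarlskog determinant. At the end we give models in
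which the required vacua, including the phase $\pi/2$, are derived. The methods
are the spurion analysis of \cite{V,VV} and the residual CP symmetries familiar
from lepton model building \cite{res}.

To see why the order parameter should be moved, let $Y^U$ and $Y^D$ be the
Yukawa matrices and let $N$ be a Hermitian matrix built from a right-handed
order parameter. The symmetries of \cite{H} allow the correction
$\delta Y^D=Y^UY^{U\dagger}Y^DN$. In the down-quark mass basis this gives
\begin{equation}
\delta\arg\det Y^D=\mathrm{Im\,tr}\left[(Y^D)^{-1}\delta Y^D\right]
=\sum_{i<j}\left(\frac{m_j}{m_i}-\frac{m_i}{m_j}\right)
\mathrm{Im}\left[(Y^UY^{U\dagger})_{ij}N_{ji}\right].\label{inv}
\end{equation}
Similar enhancements by mass ratios are known in supersymmetric theories
\cite{DLK}. In the first numerical example of \cite{H}, $N$ is real,
$m_b/m_s=36$ and $|\mathrm{Im}\,V_{ts}^*V_{tb}|=0.036$, so the $(2,3)$ term has
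magnitude $1.3\,y_t^2|N_{32}|$. A Higgs loop, together with a gluon that
resolves the structure of the right-handed quark, suggests
$N\sim\alpha_s/(4\pi)^3\sim10^{-5}$. This is only an estimate, but no symmetry
makes $N_{32}$ as small as $10^{-10}$. We will exclude all such terms by
keeping the right-handed symmetries of the light quarks out of the spontaneous
breaking.

The Yukawa matrices that we are aiming for are
\begin{equation}
Y^U=\begin{pmatrix}\#&\#&0\\ \#&\#&0\\0&0&\#\end{pmatrix},\qquad
Y^D=\begin{pmatrix}\Sigma&0\\0&1\end{pmatrix}
\begin{pmatrix}\#&\#&\#\\ \#&\#&\#\\ \#&\#&\#\end{pmatrix},\qquad
\Sigma=e^{i\pi\sigma_3/4},\label{form}
\end{equation}
where the entries $\#$ are real and independent, and $\sigma_3$ acts on the
first two families. Both determinants are real. The relative factor of $i$
between the first two rows of $Y^D$ is the mismatch $\pi/2$.

To produce them we let the up and down sectors have separate doublets for the
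first two families. Thus we take left-handed quark doublets $A=(A_1,A_2)$,
$B=(B_1,B_2)$ and $Q_3$, and right-handed doublets $C=(C_1,C_2)$. This is the
standard content plus two vectorlike doublets. The couplings of the Higgs
doublet $H$ to the right-handed singlets are
\begin{equation}
\overline{A}\,h^U\begin{pmatrix}U_1\\U_2\end{pmatrix}\tilde H
+h_t\,\overline{Q}_3U_3\tilde H
+(\overline{B},\overline{Q}_3)\,h^DD\,H+\mathrm{h.c.},\label{yuk}
\end{equation}
where $h^U$ is $2\times2$ and $h^D$ is $3\times3$. The order parameter is the
electroweak singlet, chirality-preserving amplitude
\begin{equation}
\int e^{ip\cdot x}\langle\mathrm{T}A(x)\overline{B}(0)\rangle\,d^4x
=iZ(p^2)\,\Sigma\,\frac{1-\gamma_5}{2}\frac{1}{/\!\!\!p},\label{op}
\end{equation}
with $Z$ diagonal, and real for spacelike $p$. It is convenient to define
$B'=\Sigma B$, which replaces $h^D$ by $\hat h^D=\diag(\Sigma,1)h^D$. This
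redefinition has no anomaly, since $\det\Sigma=1$. (A unitary order parameter
as the source of CP violation goes back to \cite{ELP}, and a related twist in
flavor space appears in \cite{twist}.)

Our hypotheses are the following. We write $h=0$ for the limit $h^U=h^D=0$ at
fixed $h_t$.

(i) The Lagrangian conserves CP, with real couplings in (\ref{yuk}) and a
vanishing QCD angle. At $h=0$ it has, up to standard model anomalies, a flavor
symmetry $G$ that does not mix $A$ with $B$ and that contains the
$U(2)\times U(3)$ of $(U_1,U_2)$ and $D$. The only explicit breaking of $G$ is
by $h^U$ and $h^D$, in the sense of \cite{MFV}. That is, any operator that is
invariant when they are treated as spurions may be present, with an arbitrary
CP conserving coefficient.

(ii) At $h=0$ the vacuum preserves this $U(2)\times U(3)$. It preserves a
transformation $\mathrm{CP}_U$ that acts in flavor space as complex conjugation
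of $A$, $B'$, $Q_3$, $U$, $D$ and $H$. It also preserves transformations
$(A,B')\to(kA,kB')$, with $k$ in one of the following groups $K$.
\begin{align}
\text{Case 1}\qquad &K=\{\diag(e^{i\alpha_1},e^{i\alpha_2})\}\\
\text{Case 2}\qquad &K=\{e^{i\alpha}g:\ g\in\Gamma_A\}
\end{align}
Here $\Gamma_A\subset SU(2)$ is the 48-element double cover of the rotation
group of a cube, whose fourfold axes are
\begin{equation}
\mathbf{e}_{1,2}=(\hat{\mathbf z}\pm\hat{\mathbf x})/\sqrt2,\qquad
\mathbf{e}_3=\hat{\mathbf y}.\label{cube}
\end{equation}

(iii) At $h=0$ the vacuum is isolated, and the only fields below some scale
$\Lambda$ are those of the standard model. The doublets of the first two
families overlap with both $A$ and $B'$.

Notice that in both cases $K$ contains $\sigma_3$ and the overall phases.
Notice also that (i) admits Higgs portal couplings of any size, and operators
connecting the up and down sectors, such as $(\overline{A}h^UU)(\overline{B}h^DD)$
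or products of $A$ and $B$ currents. We treat the standard gauge interactions
at the scale $\Lambda$ to all orders of perturbation theory, and so neglect
their small instantons.

We now integrate out everything at and above $\Lambda$, for general complex
$h^U$ and $\hat h^D$. Because of (iii), the matching coefficients are power
series in these matrices and their conjugates; the infrared nonanalytic terms
belong to the low energy theory. The coefficients of the series are properties
of the $h=0$ theory. They contain all of the flavor dynamics, perturbative or
not, and so the series are covariant under the symmetries in (ii). Normalizing
the kinetic terms with Hermitian square roots preserves this covariance and
does not change $\tb$.

Covariance under $U(2)\times U(3)$ requires each right-handed index of a spurion
to be contracted with that of a conjugate spurion, except for an index carried
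by an external quark. (The $U(1)$ factors allow antisymmetric tensors only in
pairs, and these reduce to such contractions.) Therefore, to all orders,
\begin{equation}
Y^U=F^U\diag(h^U,1),\qquad Y^D=F^D\hat h^D.\label{fact}
\end{equation}
The $3\times3$ matrices $F^{U,D}$, and the induced coefficient $\theta$ of the
gluonic topological term, are power series in the entries of
\begin{equation}
h^Uh^{U\dagger}=a_0+\mathbf a\cdot\sig,\qquad
\mathcal H\equiv\hat h^D\hat h^{D\dagger}=
\begin{pmatrix}b_0+\mathbf b\cdot\sig&w\\ w^\dagger&b_0'\end{pmatrix}.
\label{vec}
\end{equation}
Under $K$ the $F$'s are conjugated by $\diag(k,1)$, and under $\mathrm{CP}_U$
they are complex conjugated. At $h=0$ they must then be diagonal and real,
which gives the form (\ref{form}). Their diagonal entries are mixing factors
and the top coupling, and are nonzero by (iii).

It follows that $\ln\det F^{U,D}$ are again power series, so that no inverse
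Yukawa couplings like those in (\ref{inv}) can appear in
\begin{equation}
\tb-\arg(\det h^U\det\hat h^D)=\theta+\arg\det(F^UF^D).\label{tb}
\end{equation}
The right side is invariant under $K$ and odd under $\mathrm{CP}_U$. Its
constant term is $0$ or $\pi$, and for the physical couplings the determinants
on the left are real. As in any model of spontaneous CP violation we choose a
sign, say that of $\det h^U$, so that $\tb$ starts from $0$ rather than $\pi$.

The overall phases in $K$ allow $w$ to enter (\ref{tb}) only through
$ww^\dagger=n_0+\mathbf n\cdot\sig$. Thus $\tb$ is a series in three vectors
$\mathbf a$, $\mathbf b$ and $\mathbf n$, with coefficients that are series in
the invariants $a_0$, $b_0$, $b_0'$ and $n_0$. The group $K$ rotates the
vectors. $\mathrm{CP}_U$ reverses their $y$ components, and its product with
$\sigma_3\in K$, which we call $\mathrm{CP}_D$, reverses their $x$ components.
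The series is odd under each of these reflections.

For real $h^U$ and $h^D$, the matrix $h^Uh^{U\dagger}$ is real, while $\Sigma$
makes $\mathcal H_{12}$ and $w_1w_2^*$ imaginary. Hence
\begin{equation}
a_y=0,\qquad b_x=n_x=0.
\end{equation}
In other words the up sector conserves $\mathrm{CP}_U$ and the down sector
conserves $\mathrm{CP}_D$. Every surviving term is odd in $a_x$ and of odd total
degree in $b_y$ and $n_y$, so that
\begin{equation}
\tb=a_x\,(\kappa_1b_y+\kappa_2n_y),\label{one}
\end{equation}
where $\kappa_1$ and $\kappa_2$ are real power series. This is our result for
Case 1, and it holds in Case 2 as well.

In Case 2 we can go further. The rotation by $\pi$ about $\hat{\mathbf y}$ is a
symmetry of the cube, and its product with $\mathrm{CP}_U$ reverses all three
vectors. So $\tb$ contains only terms of odd degree in the vectors, and each is
built from an invariant tensor of the cube. The 24 rotations of the cube have
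trace $3$ once, trace $1$ six times, trace $0$ eight times and trace $-1$ nine
times. The number of invariant tensors of rank $r$ is therefore
\begin{equation}
\frac{1}{24}\left[3^r+6+9(-1)^r\right].
\end{equation}
There is none for $r=1$. For $r=3$ there is exactly one, which must be
$\epsilon_{ijk}$. The remaining terms have degree five or more and are still of
the form (\ref{one}). We conclude that
\begin{equation}
\tb=\kappa\;\mathbf a\cdot(\mathbf b\times\mathbf n)
+a_x\,(\rho_1b_y+\rho_2n_y),\label{two}
\end{equation}
where $\kappa$ is a series in the invariants and $\rho_{1,2}$ are at least cubic
in the vectors.

The triple product is fixed by measured quantities. Here and in the numerical
values below we omit the mixing factors, which are of order one, and identify
the singular values of $h^U$ and $h^D$ with the usual couplings $y_q$. Rotate to
the basis in which $h^Uh^{U\dagger}$ is diagonal. Then $\mathbf a$ lies along
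$\hat{\mathbf z}$ with length $(y_c^2-y_u^2)/2$, and
$(\mathbf b\times\mathbf n)_z=\mathrm{Im}(\mathcal H_{12}\mathcal H_{23}\mathcal H_{31})$.
Up to a sign the latter is the Jarlskog invariant $J$ times the three
differences of eigenvalues of $\mathcal H$ \cite{J}. Thus
\begin{equation}
|\mathbf a\cdot(\mathbf b\times\mathbf n)|
=\tfrac12J\,(y_c^2-y_u^2)(y_s^2-y_d^2)(y_b^2-y_s^2)(y_b^2-y_d^2).\label{triple}
\end{equation}

This suppression is optimal. The quantity
\begin{equation}
\mathrm{Im}\det[Y^UY^{U\dagger},Y^DY^{D\dagger}]\approx\pm2J\,y_t^4y_c^2y_s^2y_b^4
\end{equation}
is invariant under every flavor transformation that commutes with the standard
gauge group, and it is odd under every CP transformation. No selection rule
based on such symmetries can keep it out of $\tb$. It differs from
(\ref{triple}) only by the factor $4y_t^4$, which is of order one.

We turn to weak CP violation. Diagonalizing (\ref{form}) gives, up to quark
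phases and corrections of higher order in $h^U$ and $h^D$,
\begin{equation}
V=\begin{pmatrix}c_u&-s_u&0\\s_u&c_u&0\\0&0&1\end{pmatrix}
\begin{pmatrix}i&0&0\\0&1&0\\0&0&1\end{pmatrix}O,\label{km}
\end{equation}
where $s_u=\sin\theta_u$, $c_u=\cos\theta_u$, and $O$ is real orthogonal. Every
KM matrix can be written in this way. To see this, rephase its columns to make
the third row real, and complete that row to a real orthogonal matrix $O'$.
Then $V=\diag(W,1)O'$ with $W$ unitary. In terms of Euler angles, $W$ is a
diagonal phase matrix times $e^{i\chi\sigma_1}e^{i\chi'\sigma_2}$. Since
$e^{i\chi\sigma_1}=\Sigma^\dagger e^{-i\chi\sigma_2}\Sigma$ and the exponentials
of $i\sigma_2$ are real, (\ref{km}) follows. The six masses are also
unconstrained.

The data are well described by the simple choice $O_{13}=0$, for which
\begin{equation}
V=\begin{pmatrix}
ic_uc_d-s_us_dc&-ic_us_d-s_uc_dc&-s_us\\
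is_uc_d+c_us_dc&-is_us_d+c_uc_dc&c_us\\
-s_ds&-c_ds&c\end{pmatrix}.
\end{equation}
Here $s_d,c_d$ and $s,c$ are the sines and cosines of the two remaining angles
in $O$. This is the Fritzsch-Xing form with a maximal phase \cite{FX}, and it
gives
\begin{equation}
\cot\alpha=c\tan\theta_u\tan\theta_d,\qquad
\tan\beta=\frac{\tan\theta_u}{c\tan\theta_d},\qquad
J=s_uc_us_dc_ds^2c.
\end{equation}
With this zero, which is an input, the mismatch appears directly as the nearly
right angle $\alpha$. For $\tan\theta_u=0.089$, $\tan\theta_d=0.213$ and
$s=0.042$ we obtain
\begin{gather}
|V_{us}|=0.225,\quad|V_{cb}|=0.0418,\quad|V_{ub}|=0.0037,\quad
J=3.2\times10^{-5},\\
\alpha=88.9^\circ,\qquad\beta=22.7^\circ,\qquad\gamma=68.4^\circ.
\end{gather}
The measured angles quoted in \cite{AFHM} are $\beta=(22.6\pm0.5)^\circ$ and
$\gamma=(66.4^{+2.7}_{-2.8})^\circ$.

To evaluate the flavor factors in $\tb$ we use the values at 1 TeV \cite{AM},
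$y_c=3.1\times10^{-3}$, $y_s=2.7\times10^{-4}$ and $y_b=1.4\times10^{-2}$; they
decrease at higher scales. In the example just given,
\begin{align}
\text{Case 1}\qquad&|a_xb_y|\approx Jy_c^2y_s^2/|V_{cb}|^2
\approx1.3\times10^{-14},\label{n1}\\
\text{Case 2}\qquad&|\mathbf a\cdot(\mathbf b\times\mathbf n)|\approx
\tfrac12Jy_c^2y_s^2y_b^4\approx4\times10^{-25}.\label{n2}
\end{align}
The $n_y$ term in (\ref{one}) is smaller than (\ref{n1}) by $y_b^2s^2$. The
remainder in (\ref{two}) is at most of order $y_c^6|a_xb_y|\approx10^{-29}$. For
any other choice of $\theta_u$ and $O$ that fits the data, (\ref{n2}) is
unchanged and
$|a_xb_y|\le\frac14y_c^2(y_d^2+y_s^2+y_b^2s^2)\approx10^{-12}$, where
$s^2=1-|V_{tb}|^2$.

These numbers contain no loop factors, so $\tb$ is safely small even if strong
dynamics makes the $\kappa$'s of order one. The corresponding factor in the
minimal Nelson-Barr model with a down-type heavy quark is
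$|V_{us}|^2y_t^2y_b^3y_s\approx3\times10^{-11}$ \cite{VV}, and it applies only
once the fluctuations of the CP breaking sector have been decoupled. If we
assign $1/16\pi^2$ to each pair of Yukawa couplings, as is done there, that
factor becomes about $10^{-17}$, while ours become $5\times10^{-19}$ and
$10^{-33}$. A generic left-handed order parameter gives the much larger factor
$|V_{us}|^2y_t^2y_b^2$ \cite{V}. It was remarked in \cite{V} that this would be
reduced if the third family happened to decouple from the order parameter. Here
the decoupling is enforced by $K$.

The closest earlier result to (\ref{two}) is that of Bai and Wojcik \cite{BW}.
They promote the Yukawa matrices to fields, cancel $\arg\det M$ against heavy
quarks, and find that operators built from these fields correct $\tb$ in
proportion to the Jarlskog determinant. Their CP violating vacuum, which has 26
Goldstone bosons, is assumed to arise from an unspecified potential involving
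further scalars. Corrections of standard model size have also been argued for
in a model with two Higgs doublets, where CP is broken by a soft mass term
\cite{HMN}. What is new in (\ref{two}) is that it includes every effect of the
sector that breaks CP, at any strength of its couplings consistent with (ii)
and (iii). It remains to show that such sectors exist.

For Case 1 we need no new scalars and no new mass terms. Consider an $SU(8)$
gauge theory with one massless Weyl fermion $\psi$ in the adjoint
representation, and let $S=\mathrm{tr}\,\psi\psi$. By itself this is
supersymmetric Yang-Mills theory, whose dynamics is well known \cite{SYM}. The
anomaly leaves the symmetry $S\to e^{i\pi/4}S$, and there are eight gapped vacua
in which $\langle S\rangle^8$ is a positive constant times $e^{i\theta_8}$. Of
the two CP conserving values of the vacuum angle we take $\theta_8=\pi$, as has
been done in other models \cite{pi}. Then $\arg\langle S\rangle$ is an odd
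multiple of $\pi/8$. We couple $S$ to the quarks through the 4-fermion
interactions
\begin{equation}
\frac{1}{M^2}\left(g_1S\,\overline{A}_1C_1+g_2S^\dagger\overline{A}_2C_2
+g_3S^\dagger\overline{B}_1C_1+g_4S\,\overline{B}_2C_2\right)+\mathrm{h.c.},
\label{four}
\end{equation}
with real $g_i$. The scale $M$ need only be large enough that the eight vacua
survive. Besides $U(2)\times U(3)$, the group $G$ consists of the two family
numbers, each of which rotates $A_i$, $B_i$ and $C_i$ together, and of the
powers of
\begin{equation}
S\to e^{i\pi/4}S,\qquad A\to\Sigma A,\qquad B\to\Sigma^\dagger B.\label{z8}
\end{equation}

The element $S\to iS$, $A\to-A$, $C\to i\sigma_3C$, $U_{1,2}\to-U_{1,2}$ of $G$
is also respected by $h^U$ and $h^D$. It forbids all bare fermion masses, and
together with CP it relates all eight vacua. We may therefore take
$\arg\langle S\rangle=\pi/8$. In terms of $A$, $B'$ and $e^{i\pi\sigma_3/8}C$,
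the masses generated by (\ref{four}) are real and diagonal. Calling them
$\mu_A$ and $\mu_B$ for a given family, we find that the doublet
$\mu_BA-\mu_AB'$ stays light, and that at tree level (\ref{op}) holds with
\begin{equation}
Z(p^2)=\frac{\mu_A\mu_B}{p^2-\mu_A^2-\mu_B^2}.\label{Z}
\end{equation}
Both masses come from the same condensate, so mixing factors of order one
require no coincidence of scales. This establishes (iii).

As for (ii), the family numbers are unbroken and they form $K$. CP followed by
(\ref{z8}) leaves $\langle S\rangle$ fixed, and it sends $A\to\Sigma A^*$ and
$B'\to\Sigma B'^*$. Following this with $\Sigma^\dagger\in K$ gives
$\mathrm{CP}_U$. Thus (\ref{one}) applies.

For Case 2 we give a renormalizable model. Let $\Gamma_B$ be the double cover
of the rotation group of a second cube, with fourfold axes
\begin{equation}
\mathbf{e}'_{1,2}=(\hat{\mathbf z}\pm\hat{\mathbf y})/\sqrt2,\qquad
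\mathbf{e}'_3=-\hat{\mathbf x}.
\end{equation}
Both $\Gamma_A$ and $\Gamma_B$ are closed under complex conjugation, and so are
compatible with CP. The fields $A$ and $C$ are doublets of $\Gamma_A$, and $B$
is a doublet of $\Gamma_B$. These groups, the common phase of $A$, $B$ and $C$,
and $U(2)\times U(3)$ make up $G$. We introduce four real gauge singlet scalars
$\Phi=\phi_0+i\boldsymbol{\phi}\cdot\sig$, with $\Phi\to g_A\Phi g_B^\dagger$
under $G$ and $\Phi\to\Phi^*$ under CP. The bilinears
\begin{equation}
R_{ij}=\tfrac12\mathrm{tr}\left[(\mathbf e_i\cdot\sig)\,\Phi\,
(\mathbf e'_j\cdot\sig)\,\Phi^\dagger\right]
\end{equation}
form an orthogonal matrix times $\det\Phi$. Both $G$ and CP act on them by
signed permutations of rows and columns. We add nine real scalars $X_{ij}$ that
transform in the same way. The quark couplings are
$m\overline{A}C+\eta\,\overline{B}\Phi^\dagger C+\mathrm{h.c.}$, with $m$ and
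$\eta$ real, and we start from the invariant potential
\begin{equation}
\lambda_1(\det\Phi-f^2)^2+\lambda_2\sum_{i,j}(fX_{ij}-R_{ij})^2
+\lambda_3\sum_i\sum_{j<l}X_{ij}^2X_{il}^2,\qquad\lambda_{1,2,3}>0.\label{pot}
\end{equation}

This vanishes precisely when $\Phi/f\in SU(2)$, $X=R/f$, and each row of $R$
has a single nonzero entry. The global minima are thus the 48 values of
$\Phi/f$ that rotate the second cube into the first. One of them is $\Sigma$,
which takes $\mathbf e'_i$ to $\mathbf e_i$, and the others are $g_A\Sigma$. All
of them break CP. For $\Phi^*=\pm\Phi$ would require the rotation to preserve the
$y$ axis, and this is a twofold axis of one cube and a fourfold axis of the
other. We have here an instance of geometrical CP violation \cite{BGG}.

At $\Phi=f\Sigma$ the quark masses are $\mu_A=m$ and $\mu_B=\eta f$, and
(\ref{Z}) holds again. The transformations with $g_B=\Sigma^\dagger g_A\Sigma$
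are unbroken, and with the common phase they form $K$. CP followed by
$g_B=\Sigma^{-2}=-i\sigma_3$ is also unbroken, and this is $\mathrm{CP}_U$.

All thirteen scalars are massive. Since (\ref{pot}) is a sum of squares, a zero
mode at $X_{ij}=f\delta_{ij}$ would have $\delta\det\Phi=0$ and a diagonal
$\delta R=f\delta X$. But at fixed $\det\Phi$ the variation $\delta R$ is
antisymmetric, so $\delta R=0$ and then $\delta\Phi=\delta X=0$. A nondegenerate
minimum has a unique continuation when we add the other invariant terms and the
radiative corrections, and uniqueness implies that it keeps its symmetries. Thus
(ii) and (iii) hold in an open region of the most general invariant couplings,
once the Higgs mass is adjusted as usual. In this region $\eta$, the $\lambda$'s
and the Higgs portal couplings may all be of order one, with all new mass
parameters of order $\Lambda$.

The Yukawa couplings split the 48 vacua, at leading order through a term
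proportional to $\mathbf a\cdot\mathbf b$. Its coefficient is a free parameter,
since (i) allows a term linear in $X$ with this structure. In our numerical
example $\mathbf a$ and $\mathbf b$ lie about $10^\circ$ and $4^\circ$ from
$-\hat{\mathbf z}$. Passing to another vacuum applies a rotation of the cube to
$\mathbf b$. Except for the identity and the rotation by $\pi$ about
$\hat{\mathbf z}$, these move $\hat{\mathbf z}$ by at least $60^\circ$. So
$\mathbf a\cdot\mathbf b$ is largest for $\Phi/f=\pm\Sigma$ and their CP
conjugates, and for one sign of the coefficient these are the true ground
states.

There are limits to what we have shown. We have determined the flavor structure
of $\tb$ at the matching scale, but we have not calculated the coefficients
$\kappa$. Below $\Lambda$ one must add the small standard model contributions
\cite{EG}, along with effects that fall as $1/\Lambda^2$; nothing ties $\Lambda$
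to the weak scale. Hypothesis (i) is stable under renormalization, but it is an
assumption about shorter distances. It requires, for example, that a coupling
of $B$ to $U_3$, and any Planck-suppressed operators, carry the appropriate
spurion factors. We do not explain the Higgs mass or the quark mass hierarchy,
and the domain walls of the discrete symmetries must be removed by inflation.
Finally, (\ref{two}) would hold equally if $\Phi$ were a fermion condensate, but
we do not know of a massless gauge theory with the vacua of Case 2.

To summarize, a left-handed chirality-preserving order parameter can leave the
up and down sectors with different unbroken CP symmetries. Their mismatch gives
a large KM phase, while $\tb$ is suppressed by the light quark Yukawa couplings
of both sectors, whatever the strength of the new interactions. With an Abelian
symmetry this can be realized by a fermion condensate. With the symmetry of a
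cube, the threshold correction to $\tb$ is reduced to the size of the Jarlskog
determinant. In both cases, for large $\Lambda$, we expect the standard KM
picture to hold and $\tb$ to lie far below the present bound.

\end{document}
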